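\documentclass[a4paper,12pt,leqno]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{construction}[subsection]{Construction}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{theorem}[subsection]{Theorem}
\numberwithin{equation}{subsection}
\setlist[enumerate,1]{(a)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
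\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\IH}{\mathrm{IH}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\pH}{{}^{p}\cH}
\newcommand{\pD}{{}^{p}\!D}

\begin{document}
\title{Uniform slope bounds for the cohomology of rigid spaces over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a quasi-compact quasi-separated rigid space of dimension $d$ over
a local field of any characteristic. We show that one monic integer
polynomial, independent of $\ell$ and $n$, annihilates Frobenius on the
degree $i$ cohomology and intersection cohomology of $X$, with or without
compact supports, and with coefficients in $\Z/\ell^n$, $\Z_\ell$ or
$\Q_\ell$. Its roots are Weil integers with slopes in $[0,i]\cap[i-d,d]$, and
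every such number is an eigenvalue for some $X$. We deduce sharp monodromy
bounds with integral and torsion coefficients. We also extend Deligne's
integrality theorem to sheaves on rigid spaces.
\end{abstract}

\section{Introduction}

Let $K$ be a local field whose residue field $\F_q$ has characteristic $p$.
When $K$ is $p$-adic, the eigenvalues of Frobenius on the
$\Q_\ell$-cohomology of rigid spaces over $K$ satisfy slope bounds due to Lu
and Zheng \cite{LZ} and Wu \cite{Wu}. We remove the restriction on the
characteristic of $K$, strengthen the bounds to a polynomial identity that
holds for all integral and torsion coefficients at once, and determine
exactly which eigenvalues occur.

Let $C$ be the completion of $\bar K$. A \emph{Frobenius lift} is an element
of $G_K$ above the geometric Frobenius $\Fr_q$. A \emph{$q$-Weil number} of
weight $w\in\Z$ is an algebraic number all of whose complex conjugates have
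absolute value $q^{w/2}$. For an interval $S=[a,b]$ with integer endpoints
$0\le a\le b$, let $W(S)$ be the set of $q$-Weil numbers $\alpha$ such that
$\alpha/q^a$ and $q^b/\alpha$ are algebraic integers. In the language of
\cite{LZ}, these are the Weil numbers that are units away from $p$ and have
all their $q$-slopes in $S$. Put
\[S_{i,d}=[0,i]\cap[i-d,d].\]
For a quasi-compact quasi-separated (qcqs) rigid space $X$ of dimension $d$
over $K$, a prime $\ell\ne p$, and $\Lambda\in\{\Z/\ell^n,\Z_\ell,\Q_\ell\}$,
we consider the four groups
\begin{equation}\tag{$*$}\label{e.four}
H^i(X_C,\Lambda),\quad H^i_c(X_C,\Lambda),\quad
\IH^{i-d}(X_C,\Lambda),\quad \IH^{i-d}_c(X_C,\Lambda).
\end{equation}
The last two are the cohomology groups of the intersection complex
$\IC_{X,\Lambda}$, normalized to be perverse as in \cite{BH}. Definitions
valid in any characteristic are given in Construction \ref{c.IC}. The groups
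vanish unless $0\le i\le 2d$.

\begin{theorem}\label{t.main}
Let $K$ be a local field of any characteristic and let $0\le i\le 2d$.
\begin{enumerate}
\item For every qcqs rigid space $X$ of dimension $d$ over $K$, there is a
monic polynomial $P_i\in\Z[T]$, with all its roots in $W(S_{i,d})$, such that
$P_i(g)=0$ on the four groups \eqref{e.four} for every Frobenius lift $g$,
every $\ell\neq p$, every $n\ge1$ and every
$\Lambda\in\{\Z/\ell^n,\Z_\ell,\Q_\ell\}$.
\item Conversely, for every $\alpha\in W(S_{i,d})$ there is a smooth
projective $X$ of pure dimension $d$ over $K$ such that $\alpha$ is an
eigenvalue of every Frobenius lift on $H^i(X_C,\Q_\ell)$, for every
$\ell\ne p$.
\end{enumerate}
\end{theorem}

Thus in each of the four theories, the set of eigenvalues on the
$\Q_\ell$-cohomology of spaces of dimension $d$ is exactly $W(S_{i,d})$.

\begin{remark}
\begin{enumerate}
\item For $p$-adic $K$ and one field $\Lambda=\Q_\ell$ at a time, part (a) is
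known. Mieda \cite{Mieda} showed that the eigenvalues on $H^i_c$ are Weil
integers, and Hansen and Zavyalov \cite[Theorem 1.2.5]{HZ} showed that they
are Weil numbers in all four cases. Lu and Zheng \cite[Theorem 1.1]{LZ}
proved integrality and all the slope bounds except $[i-d,d]$ for $H^i$. They
conjectured this last bound \cite[Conjecture 1.10]{LZ}, and Wu
\cite[Theorem 4.2]{Wu} proved it. In characteristic $p$, smooth spaces are
treated in \cite{Mieda} and \cite[Proposition 3.7]{LZ}.
\item To our knowledge, part (a) is new for singular spaces in characteristic
$p$ even with $\Q_\ell$-coefficients, and the uniform statement for
$\Z/\ell^n$ and $\Z_\ell$ is new in both characteristics. The latter does not
follow formally from the rational statement, which says nothing about torsion
classes as $\ell$ varies.
\item We do not prove that the characteristic polynomial of $g$ on
$H^i(X_C,\Q_\ell)$ is independent of $\ell$. Part (a) confines its roots to a
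finite set independent of $\ell$, but does not control their multiplicities.
\end{enumerate}
\end{remark}

\begin{cor}\label{c.mon}
Let $X$ be a qcqs rigid space of dimension $d$ over $K$. There is an open
subgroup $I_1$ of the inertia group $I_K$ such that
\[(h-1)^{\min(i,\,2d-i)+1}=0\]
on the four groups \eqref{e.four}, for all $h\in I_1$, $0\le i\le 2d$,
$\ell\ne p$, $n\geq 1$ and $\Lambda\in\{\Z/\ell^n,\Z_\ell,\Q_\ell\}$.
\end{cor}

\begin{remark}
Powers of a Tate curve show that the exponent is sharp. In the $p$-adic case,
Hansen and Zavyalov obtained an unspecified uniform exponent, and the
exponent $i+1$ for $H^i$ \cite[Theorems 1.3.1, 1.3.2]{HZ}. They predicted
$i+1$ for the other three groups \cite[Conjecture 5.3]{HZ}. Over $p$-adic
local fields this was proved for $\Lambda=\Q_\ell$ in
\cite[Corollary 1.5]{LZ}, together with the exponent $2d-i+1$ for those three
groups. The corollary gives the local field case with integral and torsion
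coefficients.
\end{remark}

Slopes have no meaning modulo $\ell^n$. We prove instead the following
geometric statement, from which Theorem \ref{t.main}(a) is derived.

\begin{theorem}\label{t.fil}
Let $X$ be a qcqs rigid space of dimension $d$ over $K$ and let $i\in\Z$.
There are a finite extension $K'/K$ with residue field $k'$, smooth
projective $k'$-schemes $V_1,\dots,V_N$, and integers $j_r\ge0$ and $m_r$
with $[m_r,m_r+j_r]\subseteq S_{i,d}$, having the following property. For
every $\Lambda=\Z/\ell^n$ with $\ell\neq p$, each of the groups
\eqref{e.four} has a $G_{K'}$-stable filtration of length $N$ whose $r$-th
graded piece is a subquotient of $H^{j_r}(V_{r,\bar k'},\Lambda)(-m_r)$.
\end{theorem}

The slope bounds also extend to nonconstant coefficients. Let $E/\Q_\ell$ be
a finite extension. Call an $\cO_E$-sheaf $\cF$ on $X$ \emph{locally
algebraic} if, on each member $\Spa A$ of some affinoid open cover, it is the
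analytification of a constructible $\cO_E$-sheaf on $\Spec A$. In
characteristic $0$ all Zariski-constructible sheaves are of this kind
\cite[Theorem 1.7]{Hansen}. Call $\cF$ \emph{integral} (resp.\ \emph{inverse
integral}) if at each classical point $x$, the eigenvalues of the Frobenius
lifts in $G_{K(x)}$ on $\cF_{\bar x}\otimes E$ are algebraic integers (resp.\
inverses of algebraic integers).

\begin{theorem}\label{t.coef}
Let $\cF$ be a locally algebraic $\cO_E$-sheaf on a qcqs rigid space $X$ of
dimension $d$ over $K$. Let $\alpha$ be an eigenvalue of a Frobenius lift on
$H^i(X_C,\cF)\otimes E$ or $H^i_c(X_C,\cF)\otimes E$. If $\cF$ is integral,
then $\alpha/q^{\max(0,i-d)}$ is an algebraic integer. If $\cF$ is inverse
integral, then $q^{\min(i,d)}/\alpha$ is an algebraic integer.
\end{theorem}

In Section \ref{s.2} we turn the conclusion of Theorem \ref{t.fil} into a
property of families of torsion sheaves on schemes, and prove that it is
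stable under direct images and perverse quotients. The reductions are
modelled on those of Deligne \cite[XXI 5]{SGA7} and Zheng \cite{Zheng} for
integral sheaves, and the uniformity rests on a theorem of Orgogozo
\cite{Org}. The idea of reaching the intersection complex as a perverse
subquotient on the special fiber comes from \cite{HZ} and \cite{LZ}. Section
\ref{s.3} treats nearby cycles and proves all the results above except
Theorem \ref{t.main}(b), which is proved in Section \ref{s.4}. In place of
resolution of singularities we use Gabber's local uniformization, as
Berkovich did for his finiteness theorem \cite{Ber}.

\subsection*{Conventions}
Local fields are nonarchimedean, and rigid spaces are regarded as adic
spaces. We write $G_k$ for the absolute Galois group of a field $k$,
$\hat\Z'=\prod_{\ell\neq p}\Z_\ell$, $s=\Spec\F_q$ and $\eta=\Spec K$.
Hypercovers with terms of a prescribed kind are built by the procedure of
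\cite[6.2.5]{HodgeIII}. The functor $Rf_!$ is extended to nonseparated
morphisms of schemes of finite type over a field by duality, as usual.

\section{Levels of families of sheaves}\label{s.2}

In this section $k$ is a field of characteristic $p$, and $\Lambda$ runs
through all the rings $\Z/\ell^n$ with $\ell\ne p$. A \emph{family} is a
collection $M=(M_\Lambda)$ of finite $\Lambda$-modules with a continuous
group action, of constructible sheaves of $\Lambda$-modules, or of bounded
constructible complexes. We require no flatness and no compatibility between
the members. Subobjects and functors are taken member by member. \emph{All
auxiliary data attached to a family, such as field extensions,
stratifications, covers, lengths of filtrations and cohomological amplitudes,
must be independent of $\Lambda$.}

\begin{defn}\label{d.level}
Let $G$ be a profinite group with a continuous open homomorphism $G\to G_k$,
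and let $a,b\in\Z$. A family $M$ of $G$-modules has \emph{level $[a,b]$ over
$k$} if there are a finite extension $k'/k$, an open subgroup $G'\subseteq G$
mapping into $G_{k'}$, and a finite $G'$-stable filtration of $M$, each
graded piece of which is a subquotient of a family
\[H^j(V_{\bar k},\Lambda)(-m),\qquad V\text{ smooth projective over }k',
\quad a\le m\le m+j\le b.\]
\end{defn}

This property is stable under subquotients, extensions and enlargement of the
interval. If it holds, then $M(-1)$ has level $[a+1,b+1]$, and $M=0$ if
$a>b$. For $G=G_k$ it is preserved by any extension of $k$, and can be
checked after a finite one.

\begin{lemma}\label{l.basic}
\begin{enumerate}
\item If $V$ is separated of finite type over $k$, then
$H^j_c(V_{\bar k},\Lambda)$ has level $[0,j]$.
\item Let $F$ be a complete discretely valued field of characteristic $p$
with residue field $k$. A family of $G_F$-modules of level $[a,b]$ over $F$
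has level $[a,b]$ over $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For a compactification $\bar V$, the exact sequence
$H^{j-1}(\bar V\setminus V)\to H^j_c(V)\to H^j(\bar V)$ reduces us to proper
$V$. By \cite[Theorem 4.1]{dJ}, $V_{\bar k}$ has a proper hypercover by
smooth projective schemes $V_v$. Its terms of degree $\le j+1$ and the maps
between them are defined over a finite extension of $k$. By cohomological
descent, $H^j(V)$ is a successive extension of subquotients of the groups
$H^{j-v}(V_v)$, $0\le v\le j$.

(b) It suffices to show that $H^j(V_{\bar F},\Lambda)$ has level $[0,j]$ over
$k$ when $V$ is projective over $F$. The same descent argument, with
\cite[Theorem 6.5]{dJ}, reduces us to the case where $V$ has a projective
strictly semistable model. On the locus $D_J^\circ$ of points lying on
exactly the components of the special fiber indexed by $J$, we have
\begin{equation}\label{e.ss}
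R^c\Psi\Lambda|_{D_J^\circ}\simeq
\bigl({\textstyle\bigwedge^c}(\Lambda^J/\Lambda)\bigr)(-c),
\end{equation}
with trivial action of inertia \cite[Section 1.1]{Saito}. So
$H^j(V_{\bar F},\Lambda)$ is a successive extension of subquotients of the
groups $H^{j-c}_c(D^\circ_{J,\bar k},\Lambda)(-c)$. These have level $[c,j]$
by (a).
\end{proof}

\begin{lemma}\label{l.poly}
Let $M$ be a family of $G$-modules of level $[a,b]$ over $\F_q$, where
$0\le a\le b$. There is a monic $P\in\Z[T]$ with roots in $W([a,b])$ such
that $P(g)M_\Lambda=0$ for all $\Lambda$ and all $g\in G$ above $\Fr_q$.
\end{lemma}

\begin{proof}
Take $G'$ as in Definition \ref{d.level} and consider one graded piece, with
data $(V,j,m)$. By Gabber's theorem \cite{Gabber}, the group
$\bigoplus_{\ell\neq p}H^*(V_{\bar k},\Z_\ell)_{\mathrm{tors}}$ is finite.
Choose $r\ge1$ such that $g^r\in G'$ for all $g\in G$, $V$ is defined over
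$\F_{q^r}$, and $\Fr_q^r$ acts trivially on this finite group. By the
universal coefficient sequence, $\Fr_q^r$ acting on
$H^j(V_{\bar k},\Lambda)$ is annihilated by
\[(T-1)^2\det\bigl(T-\Fr_q^r\mid H^j(V_{\bar k},\Q_\ell)\bigr).\]
By \cite{WeilI}, the determinant lies in $\Z[T]$, is independent of $\ell$,
and has $q^r$-Weil numbers of weight $j$ as roots. Hence for each root
$\beta$ of the displayed polynomial, $\beta$ and $q^{rj}/\beta$ are algebraic
integers. The polynomial $\prod_\beta(T^r-q^{rm}\beta)\in\Z[T]$ thus has its
roots in $W([m,m+j])$. Let $P$ be the product of these polynomials over all
graded pieces.
\end{proof}

We pass to sheaves. A family of sheaves is \emph{uniformly constructible} if
all its members are lisse along one finite stratification. Following
\cite{Org}, a constructible sheaf $\cF$ on a Noetherian $\F_p$-scheme is
\emph{tame} if for every point $z$ of every strict henselization of that
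scheme, $G_{k(z)}$ acts on $\cF_{\bar z}$ through a group of order prime to
$p$. Tameness is stable under pullbacks, subquotients and extensions. We use
the following result of Orgogozo \cite[Th\'eor\`eme 3.1.1]{Org}.
\begin{quote}
For $f$ proper, the functors $R^if_*$ preserve the class of uniformly
constructible families that become tame after pullback by some proper
surjection.
\end{quote}

\begin{defn}
Let $Y$ be of finite type over $k$, and let $\cF$ be a family of sheaves on
$Y$.
\begin{enumerate}
\item $\cF$ is \emph{elementary} if $Y$ is separated, all members of $\cF$
are lisse, and for some compactification $j\colon Y\to\bar Y$ over $k$, the
family $j_!\cF$ becomes tame after pullback by a proper surjection onto
$\bar Y$.
\item $\cF$ is \emph{moderate} if it is elementary on each stratum of a
finite stratification.
\item $\cF$ has \emph{level $[a,b]$} if it is moderate and $\cF_{\bar y}$ has
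level $[a,b]$ over $k(y)$ for every point $y\in Y$, closed or not.
\item $\cJ^{a,b}(Y)$ is the class of families of complexes $L$ such that
$\cH^cL$ has level $[a,b+c]$ for all $c$. We write $\cJ=\cJ^{0,0}$.
\end{enumerate}
\end{defn}

Any two compactifications are dominated by a third, so (a) holds for all of
them if it holds for one. Properties (b) and (c) can be checked on a
stratification. They are stable under pullbacks, extensions of $k$,
extensions of families, and uniformly constructible subquotients. In
particular they pass to kernels and cokernels, and hence through spectral
sequences. The class $\cJ^{a,b}(Y)$ is stable under extensions and the shift
$[-1]$, and therefore contains the fiber of any morphism between two of its
objects.

\begin{lemma}\label{l.mod}
For any morphism $f\colon Y\to Z$ of $k$-schemes of finite type, $R^if_!$
preserves moderate families.
\end{lemma}

\begin{proof}
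Stratifying $Z$ and $Y$, we may assume that $Z$ is separated and the family
$\cF$ is elementary. Extend $f$ to a morphism $\bar f$ of compactifications,
and apply Orgogozo's theorem to $\bar f$ and the extension of $\cF$ by zero.
\end{proof}

\begin{prop}\label{p.Hc}
Let $Y$ be of finite type over $k$, of dimension $\le e$, and let $\cF$ have
level $[a,b]$. Then $H^i_c(Y_{\bar k},\cF)$ has level
$[a+\max(0,i-e),\,b+\min(i,e)]$.
\end{prop}

\begin{proof}
We use induction on $e$, for all $k$ at once. The case $e=0$ is clear. By the
localization sequence and induction, we may replace $Y$ by a dense open
subscheme at any time.

Let $e=1$. We may assume that $Y$ is a connected normal affine curve and that
$\cF$ is lisse. Let $y$ be a closed point. For any lisse sheaf $\cG$ on such
a curve,
\begin{equation}\label{e.curve}
H^0_c(Y_{\bar k},\cG)=0,\qquad
H^0(y_{\bar k},\cG)(-1)\twoheadrightarrow H^2_c(Y_{\bar k},\cG).
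\end{equation}
This settles $i\ne1$. It remains to show that $H^1_c(\cF)$ has level
$[a,b+1]$.

Let $\pi\colon Y'\to Y$ be the normalization in a finite extension of $k(Y)$
over which the generic stalk of $\cF$ has a filtration as in Definition
\ref{d.level}. After shrinking $Y$, the map $\pi$ is a finite universal
homeomorphism followed by a finite \'etale cover. The cokernel of
$\cF\to\pi_*\pi^*\cF$ is then lisse, so $H^1_c(\cF)$ injects into
$H^1_c(\pi^*\cF)$ by \eqref{e.curve}. We may therefore replace $Y$ by $Y'$.
Since $Y$ is normal, subrepresentations of the generic stalk of a lisse sheaf
correspond to lisse subsheaves. Passing to graded pieces and shrinking $Y$
again, we may assume that
\[\cF=\cG_1/\cG_2,\qquad \cG_2\subseteq\cG_1\subseteq
\cG=R^jh_*\Lambda(-m),\]
where $h\colon\cV\to Y$ is smooth and projective, $\cG_1$ and $\cG_2$ are
lisse, and $a\le m\le m+j\le b$. Consider the exact sequence
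\[H^1_c(\cG_1)\to H^1_c(\cF)\to H^2_c(\cG_2).\]
By \eqref{e.curve}, the last term has level $[m+1,m+j+1]$ and the first
injects into $H^1_c(\cG)$. The Leray spectral sequence of $h$ with compact
supports has only the columns $1$ and $2$. Hence $H^1_c(\cG)$ is a
subquotient of $H^{j+1}_c(\cV_{\bar k},\Lambda)(-m)$, which has level
$[m,m+j+1]$ by Lemma \ref{l.basic}(a). This proves the case $e=1$.

Let $e\ge2$. We may assume that $Y$ is affine. Noether normalization gives
$f\colon Y\to\mathbb{A}^{e-1}_k$ with fibers of dimension $\le1$. By Lemma
\ref{l.mod} and the case $e=1$ over the residue fields of
$\mathbb{A}^{e-1}_k$, the families $R^cf_!\cF$ for $c=0,1,2$ have levels
$[a,b]$, $[a,b+1]$ and $[a+1,b+1]$. In each case the induction hypothesis
puts $H^{i-c}_c(\mathbb{A}^{e-1}_{\bar k},R^cf_!\cF)$ in the required range.
\end{proof}

It follows that if a family of modules has level $[a,b]$, its $\Lambda$-dual
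has level $[-b,-a]$. Indeed, for $V$ smooth projective of pure dimension $e$,
the dual of $H^j(V_{\bar k},\Lambda)(-m)$ is
$H^{2e-j}(V_{\bar k},\Lambda)(e+m)$, which has level $[-m-j,-m]$ by the
proposition.

\begin{prop}\label{p.push}
For any morphism $f\colon Y\to Z$ of $k$-schemes of finite type, $Rf_!$ and
$Rf_*$ carry $\cJ^{a,b}(Y)$ into $\cJ^{a,b}(Z)$.
\end{prop}

\begin{proof}
Since $a$ and $b$ are arbitrary, it suffices to treat a family of sheaves
$\cF$ of level $[a,b]$. For $Rf_!$, apply Lemma \ref{l.mod}, and Proposition
\ref{p.Hc} on the fibers. We treat $Rf_*$ in three steps.

\emph{Step 1. Assume that $Z$ is regular and proper, $f$ is the inclusion of
the complement of a strict normal crossings divisor $D$, and $f_!\cF$ is
tame.} Let $z\in D$. Choose a regular system of parameters $t_1,\dots,t_m$ at
$z$ such that $D$ is given by $t_1\cdots t_r=0$. The restriction of $\cF$ to
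$\Spec\cO^h_{Z,z}\setminus D$ is a family $M$ of representations of the tame
fundamental group $G$. By Abhyankar's lemma and purity,
\[1\to\Delta\to G\to G_{k(z)}\to1,\qquad \Delta=\hat\Z'(1)^r,\qquad
(R^cf_*\cF)_{\bar z}=H^c(\Delta,M).\]
More generally, let $\Delta_J\subseteq\Delta$ be the product of the factors
indexed by $J$. On the stratum of the strict henselization where exactly the
$t_j$ with $j\in J$ vanish among $t_1,\dots,t_r$, the sheaf $R^cf_*\cF$ is
the lisse sheaf given by the $\Delta/\Delta_J$-module $H^c(\Delta_J,M)$. So
$R^cf_*\cF$ is uniformly constructible and tame, hence moderate. We must show
that $H^c(\Delta,M)$ has level $[a,b+c]$ over $k(z)$.

Apply Lemma \ref{l.basic}(b) to the generic stalk of $\cF$ and to the
completion of the function field along each branch of $D$. We obtain $N\ge1$
such that $(\tau^N-1)^NM=0$ for all $\tau$ in each of the $r$ factors of
$\Delta$. The powers of the augmentation ideal of $\Delta'=N\Delta$ therefore
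define a $G$-stable filtration of $M$ of length $\le rN$. Let $M'$ be one of
its graded pieces. It is a family of $G/\Delta'$-modules.

The equations $t_1=\dots=t_m$ define a trait in $\Spec\cO^h_{Z,z}$ with
residue field $k(z)$, whose generic point lies outside $D$. Let $F$ be its
completed fraction field. As a family of $G_F$-modules, $M$ has level $[a,b]$
over $F$, hence over $k(z)$ by Lemma \ref{l.basic}(b). The same holds for
$M'$. The image of $G_F$ in $G/\Delta'$ is open, because it surjects onto
$G_{k(z)}$ and $\Delta/\Delta'$ is finite. So $M'$ has level $[a,b]$ as a
family of $G/\Delta'$-modules.

Choose an open subgroup of $G/\Delta'$ that centralizes $\Delta/\Delta'$ and
injects into $G_{k(z)}$. As a module over this subgroup, the term
$H^{c-v}(\Delta/\Delta',H^v(\Delta',M'))$ of the Hochschild--Serre spectral
sequence is a subquotient of a group of cochains, which is a direct sum of
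copies of $M'(-v)$. The number of copies is independent of $\Lambda$. This
term thus has level $[a+v,b+v]\subseteq[a,b+c]$, as required.

\emph{Step 2. Assume that $f$ is an immersion and $\cF$ is elementary.} The
question is local on $Z$. Compactifying an affine open of $Z$ and taking the
closure of $Y$, we may assume that $Z$ is a compactification of $Y$. By
\cite[Theorem 4.1]{dJ} there is a proper hypercover
$\epsilon_\bullet\colon Z_\bullet\to Z$ by regular schemes on which $f_!\cF$
is tame, such that in each connected component of each $Z_v$ the preimage of
$Y$ is empty or the complement of a strict normal crossings divisor. Let
$f_v$ be the base change of $f$. Cohomological descent gives
\[E_1^{v,c}=\cH^c(R\epsilon_{v*}Rf_{v*}\cF)\Rightarrow R^{v+c}f_*\cF.\]
By Step 1 and the case of $Rf_!$, the term $E_1^{v,c}$ has level $[a,b+c]$.

\emph{Step 3. The general case.} We use induction on the dimension of the
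closure of the support of the family. Choose a dense affine open $U$ of this
closure on which $\cF$ is elementary, and let $u\colon U\to Y$ be the
immersion. By Step 2, the fiber $L$ of $\cF\to Ru_*u^*\cF$ lies in
$\cJ^{a,b}(Y)$. Its support has smaller dimension, so
$Rf_*L\in\cJ^{a,b}(Z)$. The morphism $fu$ is separated, and so factors as an
open immersion followed by a proper morphism. Hence
$R(fu)_*u^*\cF\in\cJ^{a,b}(Z)$. Finally, $Rf_*\cF$ is an extension of these
two objects.
\end{proof}

\begin{cor}\label{c.H}
The conclusion of Proposition \ref{p.Hc} also holds for
$H^i(Y_{\bar k},\cF)$.
\end{cor}

\begin{proof}
For $i\le e$ this is Proposition \ref{p.push}. Let $i>e$. After a finite
extension of $k$ and a stratification, we may assume that $\cF=u_!\cG$, where
$u\colon U\to Y$ is an immersion, $U$ is smooth of pure dimension $e'\le e$,
and $\cG$ is elementary. Then $H^i(Y_{\bar k},\cF)$ is dual to
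\[H^{2e'-i}_c(Y_{\bar k},Ru_*\cG^\vee)(e').\]
Since $\cG^\vee$ has level $[-b,-a]$, this has level $[-b-e',-a+e'-i]$ by
Proposition \ref{p.push}. So $H^i(Y_{\bar k},\cF)$ has level
$[a+i-e',b+e']$, and hence level $[a+i-e,b+e]$.
\end{proof}

Now let $Y$ be of finite type over $\F_q$. Sheaves on Deligne's topos
$Y\times_s\eta$ are sheaves on $Y_{\bar s}$ with a compatible continuous
action of $G_K$; see \cite[Appendix A]{HZ}. Constructibility, lissity and
perversity are tested on $Y_{\bar s}$. We say that a family of sheaves on
$Y\times_s\eta$ has \emph{level $[a,b]$} if, after a finite extension of $K$
and the corresponding base change of $Y$, it has a finite filtration whose
graded pieces are pulled back from families of level $[a,b]$ on $Y$. We
define $\cJ(Y\times_s\eta)$ accordingly. For $Y=s$ we recover Definition
\ref{d.level} with $G=G_K$.

A uniformly constructible subquotient inherits such a filtration, so the
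formal properties listed before Lemma \ref{l.mod} persist. The functors
$Rf_!$ and $Rf_*$ commute with pullback from $Y$ to $Y\times_s\eta$. Hence
Propositions \ref{p.Hc} and \ref{p.push} and Corollary \ref{c.H} hold on
Deligne's topos as well. The next result is our substitute for
\cite[Corollary 2.12]{LZ}. Note that $Q$ is not assumed to be uniformly
constructible.

\begin{prop}\label{p.perv}
Let $L\to Q$ be a morphism of families of complexes on $Y\times_s\eta$.
Suppose that $L\in\cJ(Y\times_s\eta)$, that $Q[d]$ is perverse, and that the
cone lies in $\pD^{\le d-1}$. Then $Q\in\cJ(Y\times_s\eta)$.
\end{prop}

\begin{proof}
Let $U$ be a maximal open subset over which $Q$ lies in $\cJ$, and suppose
that $U\ne Y$. Write $j$ for its inclusion and $\iota\colon Z\to Y$ for the
reduced complement. By Proposition \ref{p.push}, both $\iota^*L$ and
$L'=\iota^*Rj_*j^*Q$ lie in $\cJ$. After removing from $Y$ a proper closed
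subset of $Z$, we may assume that $Z$ is smooth of pure dimension $e$ and
that all members of these two families have lisse cohomology sheaves. For
such complexes, $\pH^c$ is $\cH^{c-e}[e]$.

The fiber of $\iota^*Q\to L'$ is $\iota^!Q\in\pD^{\ge d}$. So
$\pH^c(\iota^*Q)$ injects into $\pH^c(L')$ for $c<d$. As $\iota^*$ is right
t-exact, $\pH^d(\iota^*Q)$ is a quotient of $\pH^d(\iota^*L)$, and
$\pH^c(\iota^*Q)=0$ for $c>d$. On a smooth scheme, simple lisse sheaves give
simple perverse sheaves \cite[Section 4.3]{BBD}, so perverse subquotients of
shifted lisse sheaves are shifted lisse sheaves. Consequently each
$\cH^c(\iota^*Q)$ is a lisse subquotient of $\cH^c(L')$ or of
$\cH^c(\iota^*L)$. Thus $\iota^*Q$ lies in $\cJ$, which contradicts the
maximality of $U$.
\end{proof}

\section{Levels of nearby cycles}\label{s.3}

Formal schemes in this section are quasi-compact, flat and topologically of
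finite type over $\cO_K$. Every qcqs rigid space $X$ has such a model $\cX$.
The nearby cycle functor $R\Psi=R\Psi_\cX$ takes values in complexes on
$\cX_s\times_s\eta$ and commutes with direct images
\cite[Section A.3]{HZ}.

\begin{construction}\label{c.IC}
Let $\Lambda$ be $\Z/\ell^n$ or $\Z_\ell$. An affinoid algebra $A$ is
excellent. By Gabber's finiteness and duality theorems
\cite[XIII, XVII]{ILO}, $D^b_c(\Spec A,\Lambda)$ carries the middle perverse
t-structure for the function $x\mapsto\dim\overline{\{x\}}$. Let
$\IC_{A,\Lambda}$ be the intermediate extension of $\Lambda[\dim]$ from the
regular locus of $(\Spec A)_{\mathrm{red}}$. The perverse sheaf
$\IC_{A,\Z_\ell}$ is torsion-free, so
$\IC_{A,\Z_\ell}\otimes^L\Z/\ell^n$ is perverse as well.

If $\Spa B\subseteq\Spa A$ is an affinoid open, then $A\to B$ induces
isomorphisms of completed local rings at the maximal ideals of $B$. Hence it
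is a regular morphism that preserves the dimensions of regular strata. By
Popescu's theorem and smooth base change, pullback along it commutes with
direct and exceptional inverse images for immersions. It is therefore t-exact
and carries $\IC_{A,\Lambda}$ to $\IC_{B,\Lambda}$. These identifications are
transitive. They are coherent in the derived $\infty$-category, because
perverse sheaves have no negative Ext groups. By descent, the
analytifications glue to a complex $\IC_{X,\Lambda}$ on $X$. For $\Z_\ell$ we
glue the reductions modulo $\ell^n$. In characteristic $0$ this is the
complex of \cite[Section 4]{BH}.

For the torsion complexes $L$ considered here, we have equivariant
isomorphisms
\begin{equation}\label{e.glob}
R\Gamma(X_C,L)\simeq R\Gamma(\cX_{\bar s},R\Psi L),\qquad
R\Gamma_c(X_C,L)\simeq R\Gamma_c(\cX_{\bar s},R\Psi L).
\end{equation}
For separated $X$ the second is \cite[Theorem A.3.9]{HZ}. For nonseparated
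$X$ we take it as the definition. It is independent of the model, since
admissible blowups are proper, and agrees with the definition in \cite{LZ} by
the proof of \cite[Theorem 1.1]{LZ}. All these cohomology groups are finite,
by Lemma \ref{l.exact} below. Cohomology with $\Z_\ell$-coefficients is the
inverse limit of the cohomology of the reductions modulo $\ell^n$, and
inverting $\ell$ gives $\Q_\ell$-coefficients.
\end{construction}

Consider an affinoid space $Y$ with a Zariski closed subset $Z$. We call
$(Y,Z)$ \emph{semistable} if it is a finite disjoint union of pairs of the
form $(\hat V_\eta,\hat H_\eta)$ or $(\hat V_\eta,\hat V_\eta)$. Here
$(V,H\cup V_s)$ is an affine strictly semistable pair \cite[6.3]{dJ} over the
integers of a finite extension of $K$, the horizontal divisor $H$ may be
empty, and hats denote formal completions. The extension of $K$ may be
inseparable and may vary with the component. The next result is a variant for
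pairs of the covers used in \cite{Ber} and, in characteristic $0$, in
\cite[Section 3.1]{HZ}.

\begin{prop}\label{p.cover}
Let $X=\Spa A$ be an affinoid space over $K$ and let $Z\subseteq X$ be
Zariski closed. There is a surjection $f\colon Y\to X$ such that
$(Y,f^{-1}Z)$ is semistable.
\end{prop}

\begin{proof}
Let $K_\infty$ be the perfect closure of $K$ and put
$A_\infty=A\otimes_KK_\infty$. We claim that $A_\infty$ is excellent. In
characteristic $0$ it equals $A$. In characteristic $p$, the Noetherian ring
$A\hat\otimes_KC$ is faithfully flat over $A\otimes_KK'$ for each finite
$K'\subseteq K_\infty$, hence over $A_\infty$. So $A_\infty$ is Noetherian.
Since $[K:K^p]$ is finite, $A$ is finite over $A^p$, and the same generators
make $A_\infty$ finite over $A_\infty^p$. The claim follows from Kunz's
theorem \cite{Kunz}.

Apply Gabber's local uniformization theorem \cite[VII, Th\'eor\`eme 1.1]{ILO}
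to the reduced irreducible components of $\Spec A_\infty$, and refine the
resulting covers by \cite[II, Th\'eor\`eme 3.2.1]{ILO}. We obtain a proper
surjection $S\to\Spec A_\infty$, a finite open cover $S=\bigcup S_r$, and
factorizations $S_r\to U_r\to\Spec A_\infty$. Here $U_r$ is regular and of
finite type over $A_\infty$, and the preimage of $Z$ in $U_r$ is either $U_r$
or the support of a strict normal crossings divisor, possibly empty. These
data descend to a finite extension of $K$, by which we replace $K$. The
descended $U_r$ and the intersections of the components of their divisors are
geometrically regular over $K$, so their analytifications are smooth.

Thus $U_r^\an$ is covered by affinoids that are \'etale over a closed
polydisc, in such a way that the divisor is the preimage of a union of
coordinate hyperplanes. The space $S^\an$ is quasi-compact and surjects onto
$X$. It is covered by the preimages of finitely many of these affinoids,
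which therefore surject jointly onto $X$. So we may assume that $X$ is one of
them. The case $Z=X$ follows from the case $Z=\emptyset$, so we may also
assume that $Z$ is the divisor.

By \cite[Proposition 1.7.1]{Huber}, we can write
$A=K\langle x_1,\dots,x_e,y_1,\dots,y_m\rangle/(f_1,\dots,f_m)$, where the
$x_i$ are the coordinates of the polydisc and
$\det(\partial f_i/\partial y_j)$ is a unit in $A$. By Hensel's lemma, a
small perturbation of the $f_i$ does not change this
$K\langle x\rangle$-algebra. We may thus take $f_i\in\cO_K[x,y]$. Then
$X=\hat V_\eta$ for $V=\Spec\cO_K[x,y]/(f_1,\dots,f_m)$, and $Z$ comes from a
closed subset of $V$. Apply \cite[Theorem 6.5]{dJ} to the closures of the
irreducible components of the generic fiber of $V$. This gives a proper map
$V'\to V$, surjective on generic fibers, from a disjoint union of strictly
semistable pairs adapted to $Z$. By properness, $\hat V'_\eta\to X$ is a base
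change of the analytified map of generic fibers, and so is surjective. It
remains to take a finite affine open cover of $V'$.
\end{proof}

Let $\cX$ be an affine model of $X$. The proposition yields a hypercover
$Y_\bullet\to X$, for the class of surjections, such that each $Y_v$ together
with the preimage of $Z$ is semistable. We can make $Y_0\to X$ factor through
any given finite surjection. A semistable model has reduced special fiber, so
the given model of $Y_v$ is $\cY_v=\Spf\cO(Y_v)^\circ$. These models thus
form a simplicial formal scheme $f_\bullet\colon\cY_\bullet\to\cX$.
Surjections of affinoid spaces are $v$-covers, so they satisfy cohomological
descent \cite[Lemma 12.11, Proposition 14.10, Lemma 15.6]{Scholze}. For a
sheaf $\cF$ of $\Z/\ell^n$-modules on $X$ we obtain
\begin{equation}\label{e.desc}
E_1^{v,c}=\cH^c(Rf_{v*}R\Psi_{\cY_v}\cF)\Rightarrow R^{v+c}\Psi_\cX\cF.
\end{equation}

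\begin{prop}\label{p.const}
For every $\cX$ and $c$, the family $R^c\Psi_\cX\Lambda$ has level $[0,c]$.
In particular, its members are constructible.
\end{prop}

\begin{proof}
We may assume that $\cX$ is affine. By \eqref{e.desc} and Proposition
\ref{p.push}, it suffices to show that $R\Psi_\cX\Lambda\in\cJ$ when
$\cX=\hat V$ with $V$ strictly semistable over $\cO_{K'}$, for a finite
extension $K'/K$. Up to nilpotents, $X_C$ is the disjoint union of the base
changes of $X$ along the $K$-embeddings $K'\to C$. After restriction to an
open subgroup of $G_K$, the complex $R\Psi_\cX\Lambda$ is therefore the
direct sum of the corresponding nearby cycles over $\cO_{K'}$, each supported
on an open and closed part of $\cX_{\bar s}$. These agree with the algebraic
nearby cycles \cite[Theorem 3.5.13]{Huber}. We conclude by \eqref{e.ss},
which holds in mixed characteristic too.
\end{proof}

The following lemma is known for schemes \cite[Section 4.4]{BBD} and for
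rigid spaces in characteristic $0$ \cite[Theorem 4.11]{BH}, and the
constructibility is due to Berkovich \cite{Ber}. We include a proof that
covers characteristic $p$.

\begin{lemma}\label{l.exact}
Let $\cX=\Spf A_0$, $A=A_0\otimes K$ and $\Lambda=\Z/\ell^n$. Then
$L\mapsto R\Psi(L^\an)$ maps $D^b_c(\Spec A,\Lambda)$ to
$D^b_c(\cX_s\times_s\eta,\Lambda)$ and is perverse t-exact.
\end{lemma}

\begin{proof}
A constructible sheaf on $\Spec A$ has a right resolution by finite sums of
direct images of finite constant sheaves under finite morphisms
\cite[IX, Proposition 2.14]{SGA4}. By Proposition \ref{p.const}, every
$R^c\Psi(L^\an)$ is thus constructible. It remains to show that
$R\Psi(L^\an)$ is perverse, and in particular bounded, when $L$ is perverse.

For $K'/K$ finite separable, let $j$ and $\iota$ be the inclusions of the
generic and special fibers of $\Spec(A_0\otimes\cO_{K'})$. Let $L_{K'}$ be
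the pullback of $\iota^*Rj_*L$ to $\cX_{\bar s}$. By
\cite[Theorem 3.5.13]{Huber} and passage to the limit,
\begin{equation}\label{e.comp}
R\Psi(L^\an)=\varinjlim_{K'}L_{K'},\qquad
L_{K'}=R\Gamma(I_{K'},R\Psi(L^\an)).
\end{equation}
Give $\Spec(A_0\otimes\cO_{K'})$ the dimension function
$x\mapsto\dim\overline{\{x\}}$. On the generic fiber it exceeds the previous
one by $1$. As $j$ is an affine open immersion, Gabber's affine Lefschetz
theorem \cite[XV, Th\'eor\`eme 1.1.2]{ILO} and duality show that $Rj_*L[1]$
and $j_!L[1]$ are perverse. Therefore
$\iota^*Rj_*L\simeq\iota^!j_!L[1]$ lies in $\pD^{[0,1]}$. The condition
$\pD^{\ge0}$ passes to the colimit in \eqref{e.comp}.

For the other bound, let $y\in\cX_{\bar s}$ and let $M$ be the stalk of
$R^c\Psi(L^\an)$ at $\bar y$. Choose $K'$ such that $I_{K'}$ acts trivially
on the finite group $M$. Since $I_{K'}$ has $\ell$-cohomological dimension
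$1$, the group $M(-1)=H^1(I_{K'},M)$ injects into
$\cH^{c+1}(L_{K'})_{\bar y}$. So $M=0$ if $c>-\dim\overline{\{y\}}$.
\end{proof}

We can now prove the local form of our result, which strengthens
\cite[Theorem 1.7]{LZ}.

\begin{theorem}\label{t.psi}
Let $\cX$ be a model of a qcqs rigid space $X$ of dimension $d$. Let $L$ be
one of the following families, indexed by $\Lambda=\Z/\ell^n$:
\[u_!\Lambda,\qquad \IC_{X,\Lambda}[-d],\qquad
\IC_{X,\Z_\ell}[-d]\otimes^L\Lambda,\]
where $u$ is the inclusion of a Zariski open subset. Then $R^c\Psi L$ has
level $[0,c]$ and is supported in dimension $\le d-c$, for all $c$.
\end{theorem}

\begin{proof}
We may assume that $\cX$ is affine and work on $\Spec A$. All three families
lie in $\pD^{\le d}$, so the bound on supports follows from Lemma
\ref{l.exact}. If $Z$ is the complement of the open subset, then
$R\Psi u_!\Lambda$ is the fiber of $R\Psi\Lambda_X\to R\Psi\Lambda_Z$. It
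lies in $\cJ$ by Proposition \ref{p.const}, applied to $\cX$ and to the
closure of $Z$ in $\cX$.

The intersection complex is the direct sum of those of the irreducible
components, and $\cJ$ is stable under $[-1]$. So for the other two families
we may assume that $X$ is reduced of pure dimension $d$. Let $u$ be the
inclusion of the regular locus. The intermediate extension is a quotient of
$\pH^0$ of the extension by zero. Hence the cone of $u_!\Lambda\to L$ lies in
$\pD^{\le d-1}$. For the third family we use here that $-\otimes^L\Lambda$ is
right t-exact. In both cases $L[d]$ is perverse. By Lemma \ref{l.exact},
Proposition \ref{p.perv} applies to $R\Psi u_!\Lambda\to R\Psi L$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t.fil} and \ref{t.main}(a)]
Let $L$ be the constant family or one of the last two families of Theorem
\ref{t.psi}. By \eqref{e.glob}, $H^i_{(c)}(X_C,L)$ is a successive extension
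of subquotients of the groups
\[H^{i-v}_{(c)}(\cX_{\bar s},R^v\Psi L),\qquad 0\le v\le d.\]
The family $R^v\Psi L$ has level $[0,v]$ and is supported on one closed
subset of dimension $\le d-v$. By Proposition \ref{p.Hc} and Corollary
\ref{c.H}, the displayed group has level
\[\bigl[\max(0,(i-v)-(d-v)),\ v+\min(i-v,d-v)\bigr]=S_{i,d}.\]
So $H^i_{(c)}(X_C,L)$ has level $S_{i,d}$. Concatenating the lists of
varieties for the four groups proves Theorem \ref{t.fil}. Apply Lemma
\ref{l.poly} to the direct sum of the six families $H^i_{(c)}(X_C,L)$. The
resulting polynomial $P_i$ works for all $\Z/\ell^n$. Inverse limits for the
constant family and for $\IC_{X,\Z_\ell}[-d]\otimes^L\Lambda$ show that it
works for $\Z_\ell$, and hence for $\Q_\ell$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.mon}]
Fix $i$, put $r=\min(i,2d-i)+1$, and let $M$ be the direct sum of the six
families in the preceding proof. By passage to the limit, it suffices to
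treat $M$. Since $M$ has level $S_{i,d}$, there are a finite Galois extension
$K'/K$ and a filtration of $M$ of length $N$ on whose graded pieces $I_{K'}$
acts trivially. So $I_{K'}$ acts on $M_\Lambda$ through $\Z_\ell(1)$. For
$h\in I_{K'}$ and a Frobenius lift $g$, we have $g^{-1}hg=h^q$ on $M$.

Let $R=\Z[x]/(x-1)^N$ act on $M$ by $x\mapsto h$, and put
$\nu=N!\log x\in R$. The endomorphism $x\mapsto x^q$ of $R$ sends $\nu$ to
$q\nu$, so $\nu g=qg\nu$. It follows that $\nu^rM$ is killed by both $P_i(g)$
and $P_i(q^rg)$. The interval $S_{i,d}$ has length $r-1$, so $P_i(T)$ and
$P_i(q^rT)$ have no common root. Their resultant is then a nonzero integer
that kills $\nu^rM$. In $R\otimes\Q$, the elements $\nu$ and $x-1$ differ by
a unit. Hence there is an integer $m\ge1$, independent of $h$ and $\Lambda$,
with $m(h-1)^rM=0$.

For $1\le j<N$ the integer $\binom{mN!}{j}$ is divisible by $m$. So
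$x^{mN!}-1\in m(x-1)R$, and $(h^{mN!}-1)^rM=0$. Take for $I_1$ the preimage
of $mN!\,\hat\Z'(1)$ under the tame character $I_{K'}\to\hat\Z'(1)$, and
intersect these groups over $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.coef}]
We may assume that $\cF$ is torsion-free. Choose a model $\cX$ with an affine
cover on whose generic fibers $\cF$ is algebraic. By Lemma \ref{l.exact},
$R\Psi\cF$ is a constructible $\cO_E$-complex, and $R^c\Psi\cF$ is supported
in dimension $\le d-c$. The Frobenius lift determines a section of
$G_K\to G_{\F_q}$, by which we regard $R\Psi\cF\otimes E$ as a complex on
$\cX_s$.

Call an $E$-complex $L$ on an $\F_q$-scheme of finite type \emph{good} if for
all $c$, the Frobenius eigenvalues of $\cH^cL$ at closed points are algebraic
integers (resp.\ those of $\cH^cL(c)$ are inverses of algebraic integers). By
theorems of Deligne and Zheng, $Rf_!$ and $Rf_*$ preserve good complexes; see
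\cite[Theorem 2.10]{LZ}. Moreover, the analogue of Theorem \ref{t.coef} holds
for $\F_q$-schemes of finite type. For $H^i_c$ this is
\cite[XXI, 5.2.2, 5.4]{SGA7}. For $H^i$ it follows from the preservation of
good complexes by the duality argument of Corollary \ref{c.H}. The spectral
sequence in the proof of Theorem \ref{t.fil} now reduces us to showing that
$R\Psi\cF\otimes E$ is good.

This is local, so let $\cX=\Spf A_0$. Stratifying $\Spec A$ and passing to
closures of strata, we may assume that $\cF=u_!\cG$, with
$u\colon U\to\Spec A$ an open immersion and $\cG$ lisse. By Zariski's main
theorem there is a finite surjection onto $\Spec A$ after which
$\cG/\ell^2$ is constant on each connected component of $U$. Choose the
hypercover in \eqref{e.desc} to factor through this surjection and to be
adapted to the complement of $U$. Passing to the limit in \eqref{e.desc}, and
using that $Rf_{v*}$ preserves good complexes, we reduce to the following
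case: $A_0$ is regular, $U$ is the complement of a strict normal crossings
divisor $D$ in $\Spec A_0$, and $\cG$ has trivial monodromy modulo $\ell^2$.

Let $y\in\cX_s$ be a closed point and let $S$ be the henselization of
$\Spec A_0$ at $y$. The monodromy of $\cG$ is a pro-$\ell$ group. So on
$S\setminus D$ it factors through the tame fundamental group, an extension of
$G_{k(y)}$ by $\Delta=\hat\Z'(1)^r$. Each $\tau\in\Delta$ is conjugate to its
$\#k(y)$-th power, so its eigenvalues are roots of unity. They are congruent
to $1$ modulo $\ell^2$, and hence equal to $1$. Since $\Delta$ is commutative
and normal, taking invariants repeatedly shows that $\cG|_{S\setminus D}$ is
a successive extension of torsion-free lisse sheaves $\cG_t$ that extend to
$S$. These are representations of $G_{k(y)}$.

Setting the members of a regular system of parameters adapted to $D$ equal to
one another gives a trait through $y$. It is finite over $\cO_K$, and its
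generic point is a classical point of $U$. The hypothesis at that point shows
that the eigenvalues of $\Fr_y$ on the $\cG_t$ are algebraic integers (resp.\
their inverses). By \eqref{e.comp} and the projection formula,
$(R\Psi\cF)_{\bar y}$ is a successive extension of the complexes
$\cG_{t,\bar y}\otimes_{\Z_\ell}(R\Psi u_!\Z_\ell)_{\bar y}$. By Theorem
\ref{t.psi} and Lemma \ref{l.poly}, the eigenvalues on
$(R^c\Psi u_!\Q_\ell)_{\bar y}$ are algebraic integers dividing $\#k(y)^c$.
So $R\Psi\cF\otimes E$ is good.
\end{proof}

\section{Realization of Weil numbers}\label{s.4}

We construct the examples as products of curves and projective spaces. The
device of extracting a root of a Weil number and applying Honda's theorem
appears in the work of Milne and Ramachandran \cite{MR} on the generalized
Tate conjecture.

\begin{lemma}\label{l.Honda}
Let $\gamma$ be an algebraic integer that is a $q$-Weil number of weight
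$e\ge0$. There is a smooth projective $K$-scheme $V$ of pure dimension $e$
such that $\gamma$ is an eigenvalue of every Frobenius lift on
$H^e(V_{\bar K},\Q_\ell)$, for all $\ell\neq p$.
\end{lemma}

\begin{proof}
Let $K_r$ be the unramified extension of $K$ of degree $r$. If $e=0$, then
$\gamma^r=1$ for some $r$ by Kronecker's theorem, and we take $V=\Spec K_r$.

Otherwise write $\gamma=\beta^e$. Then $\beta$ is an algebraic integer and a
$q$-Weil number of weight $1$. By \cite{Honda}, it is a Frobenius eigenvalue
on $H^1$ of an abelian variety over $\F_q$. Over some $\F_{q^r}$, this
abelian variety is a quotient of the Jacobian of a smooth projective curve.
Lift the curve to $\cO_{K_r}$, and let $B$ be the generic fiber of the lift,
regarded as a $K$-scheme. The representation $H^1(B_{\bar K},\Q_\ell)$ is
unramified and induced from $G_{K_r}$. Its Frobenius eigenvalues include all
the $r$-th roots of $\beta^r$, and in particular $\beta$. By the K\"unneth
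formula we can take $V=B^e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}(b)]
Analytification does not change the cohomology of a projective scheme, so we
work with schemes. Suppose first that $i=d$, and let $\alpha\in W([0,d])$
have weight $w$. The number $\bar\alpha=q^w/\alpha$ is a conjugate of
$\alpha$, so it lies in $W([0,d])$ too. Hence $0\le w\le2d$. Let $B_0$ be a
Tate curve over $K$. Every Frobenius lift has the eigenvalues $1$ and $q$ on
its $H^1$.

If $w\le d$, apply Lemma \ref{l.Honda} to $\gamma=\alpha$ and take
$X=V\times B_0^{d-w}$. If $w>d$, apply it to the algebraic integer
$\gamma=q^d/\bar\alpha=\alpha/q^{w-d}$, of weight $2d-w$, and take
$X=V\times B_0^{w-d}$. In both cases $X$ has pure dimension $d$, and $\alpha$
occurs in $H^d$ by the K\"unneth formula.

If $i<d$, realize $\alpha$ in the middle cohomology of a scheme $X'$ of
dimension $i$, and take $X=X'\times\mathbb{P}^{d-i}$. If $i>d$, then
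$\alpha/q^{i-d}\in W([0,2d-i])$. Realize this number in the middle cohomology
of a scheme $X'$ of dimension $2d-i$, and take
$X=X'\times\mathbb{P}^{i-d}$.
\end{proof}

\end{document}
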